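\documentclass[preprint,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\LL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\begin{document}
\begin{frontmatter}
\title{Real zeros of the log-concavity iterates of the Riemann xi-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be the Riemann xi-function, put
\[
F(x)=\xi\!\left(\frac12+\sqrt x\right)=\sum_{n=0}^\infty\lambda_nx^n,
\]
and let $\LL$ be the operator $(a_n)\mapsto(a_n^2-a_{n-1}a_{n+1})$.
Liu and Mao [arXiv:2610.04972] showed, with computer assistance, that every iterate $\LL^m\lambda$ is a positive sequence.
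Under the Riemann hypothesis, a theorem of Br\"and\'en [J. Reine Angew. Math., 2011] gives much more: the generating function of every iterate has only real zeros.
We prove this unconditionally for all $m\ge1$, and we show that the zeros are simple.
The result follows from a sharp extension of Br\"and\'en's theorem.
If a real entire function of genus zero has its zeros in the sector $|\arg(-z)|\le\pi/6$, then its image under $\LL$ has only real zeros.
The sector $|\arg(-z)|\le\pi/5$ is preserved by $\LL$ and forces infinite log-concavity.
Neither angle can be increased.
The proof rests on a Laguerre-type inequality for combinations of derivatives of a Bessel function, and it needs no machine computation.
\end{abstract}
\end{frontmatter}

\tableofcontents

%=================================================
\section{Introduction}
%=================================================
The Riemann xi-function
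\[
\xi(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)
\]
is entire and invariant under $s\mapsto1-s$. Hence
\begin{equation}\label{eq:F}
F(x)=\xi\!\left(\frac12+\sqrt x\right)=\sum_{n=0}^\infty\lambda_nx^n=\sum_{n=0}^\infty\gamma_n\frac{x^n}{n!}
\end{equation}
is an entire function of $x$. It has order $1/2$ and positive coefficients.

The \emph{Laguerre--P\'olya class} $\mathcal{LP}$ consists of the locally uniform limits of real polynomials with only real zeros; see~\cite{Lev80,RS02}.
The Riemann hypothesis says that $F\in\mathcal{LP}$.
An equivalent statement is that all the Jensen polynomials
\[
J^{d,k}(x)=\sum_{j=0}^d\binom dj\gamma_{k+j}x^j\qquad(d\ge1,\ k\ge0)
\]
have only real zeros.
Another is that $(\lambda_n)$ is a \emph{P\'olya frequency sequence}, that is, all minors of the Toeplitz matrix $(\lambda_{j-i})$ are nonnegative~\cite{AESW51}.
Several parts of these statements have been proved directly.
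Csordas, Norfolk and Varga~\cite{CNV86} treated $d=2$, and Dimitrov and Lucas~\cite{DL11} treated $d=3$.
Griffin, Ono, Rolen and Zagier~\cite{GORZ19} treated each fixed $d$ for large $k$.
For recent ranges of Jensen polynomials and of Toeplitz minors, see Holland~\cite{Hol26} and Micha{\l}owski~\cite{Mic26}.

This paper concerns a nonlinear family of consequences of the Riemann hypothesis.
For a real sequence $a=(a_n)_{n\ge0}$ with generating function $f$, set $a_{-1}=0$ and
\[
(\LL a)_n=a_n^2-a_{n-1}a_{n+1},\qquad \LL f(z)=\sum_{n\ge0}(\LL a)_nz^n.
\]
Following Boros and Moll~\cite{BM04}, the sequence is called \emph{infinitely log-concave} if $\LL^ma$ is nonnegative for all $m\ge1$.
Br\"and\'en~\cite{Bra11} proved that $\LL$ preserves the functions in $\mathcal{LP}$ with nonnegative coefficients, as conjectured by Fisk, McNamara and Sagan~\cite{MS10}, and Stanley.
Thus the Riemann hypothesis implies that $\LL^mF\in\mathcal{LP}$ for all $m$, and in particular that $(\lambda_n)$ is infinitely log-concave.

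Zhu~\cite{Zhu23} established the nonnegativity of the first six iterates and conjectured it for all of them.
Liu and Mao~\cite{LM26} proved the conjecture, in the strict form $(\LL^m\lambda)_n>0$, by saddle-point estimates and interval arithmetic.
Xie, Zhang and Zhang~\cite{XZZ26} independently developed a similar method for several combinatorial sequences.
These arguments control the ratios of neighbouring terms, and they do not locate the zeros of $\LL^mF$.
Our main theorem gives the full conclusion of Br\"and\'en's theorem, from the first iterate on, without the Riemann hypothesis.

\begin{theorem}\label{thm:main}
For every $m\ge1$, the entire function
\[
\LL^mF(x)=\sum_{n=0}^\infty(\LL^m\lambda)_nx^n
\]
has infinitely many zeros, and all of them are real, negative and simple.
In particular, $\LL^mF\in\mathcal{LP}$, and $\LL^m\lambda$ is a P\'olya frequency sequence with positive terms.
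\end{theorem}

The theorem of Liu and Mao gives the signs of the entries and of the $2\times2$ minors of the Toeplitz matrix of $\LL^m\lambda$.
Theorem~\ref{thm:main} gives the signs of the minors of every order.
It also shows that the Jensen polynomials of $\LL^mF$, of every degree and shift, have only real zeros.

We deduce Theorem~\ref{thm:main} from a general result. For $0\le\delta<\pi/2$, let
\[
S_\delta=\{z\in\mathbb C\setminus\{0\}:|\arg(-z)|\le\delta\}.
\]
An entire function $f$ with $f(0)\ne0$ has \emph{genus zero} if $f(z)=f(0)\prod_j(1+\rho_jz)$ with $\sum_j|\rho_j|<\infty$.
Polynomials are included, and we put $\deg f=\infty$ if $f$ is transcendental.
Br\"and\'en~\cite[Section~7]{Bra11} showed that $\LL$ at most doubles the angle of a sector containing the zeros.
That bound controls only finitely many iterates unless the zeros are real.
We show that, for real functions, $\LL$ in fact contracts narrow sectors.

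\begin{theorem}\label{thm:sector}
Let $f(z)=\sum a_nz^n$ be a real entire function of genus zero with $f(0)>0$, all of whose zeros lie in $S_\delta$.
\begin{itemize}
\item[\rm(i)] If $\delta\le\pi/6$, then all zeros of $\LL f$ are real and negative. They are simple if the zeros of $f$ lie in the interior of $S_{\pi/6}$.
\item[\rm(ii)] If $\pi/6\le\delta\le\pi/5$, then all zeros of $\LL f$ lie in $S_{\delta'}$, where $2\cos\delta'=4\cos^2\delta-1$. In particular, $\delta'\le\pi/5$.
\item[\rm(iii)] If $\delta\le\pi/5$, then $(a_n)$ is infinitely log-concave, and $(\LL^ma)_n>0$ for all $m\ge0$ and $0\le n\le\deg f$.
\end{itemize}
The angle $\pi/6$ in {\rm(i)}, the angle $\delta'$ in {\rm(ii)} and the angle $\pi/5$ in {\rm(iii)} are best possible.
\end{theorem}

Theorem~\ref{thm:sector} also applies to the derivatives and Jensen polynomials of $F$, and to other $L$-functions.

\begin{corollary}\label{cor:jensen}
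For all $m,d\ge1$ and $k\ge0$, the functions $\LL^m(F^{(k)})$ and $\LL^m(J^{d,k})$ have only simple negative zeros.
Hence the sequences $(\gamma_{k+n}/n!)_{n\ge0}$ and $\bigl(\binom dj\gamma_{k+j}\bigr)_{0\le j\le d}$ are infinitely log-concave.
\end{corollary}

\begin{corollary}\label{cor:L}
Let $\Lambda\not\equiv0$ be a real entire function of order less than $2$ with $\Lambda(s)=\Lambda(1-s)$.
Suppose that its zeros lie in the strip $0\le\Re s\le1$, and that those with $|\Im s|<2$ lie on the line $\Re s=1/2$.
Put $f(x)=\Lambda(1/2+\sqrt x)$.
Then, for all $m\ge1$, the function $\LL^mf$ has nonnegative coefficients and only real nonpositive zeros.
\end{corollary}

For example, Platt~\cite{Pla16} verified the generalized Riemann hypothesis to height at least $200$ for all primitive Dirichlet characters of modulus at most $400000$.
So Corollary~\ref{cor:L} applies to the completed $L$-function of every real primitive nonprincipal character in this range.
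The corollary also shows that the conclusion of Theorem~\ref{thm:main} cannot detect zeros off the critical line.

Proving that the \emph{first} iterate has only real zeros is a route to infinite log-concavity that was proposed for the Boros--Moll polynomials by Chen, Yang and Zhang~\cite{CYZ18}.
Xie and Zhang~\cite{XZ26} carried it out for those polynomials, using their explicit coefficients.
Here only the arguments of the zeros are available.
We start from an integral form of an identity of Br\"and\'en, which leads to the functions $g_W=W(d/dx)\,(2J_1(x)/x)$.
For $W$ with zeros in a hyperbolic neighbourhood of the real axis, we prove two properties by a joint induction: $g_W$ has only real zeros, and $g_W$ satisfies a strengthened Laguerre inequality.
The step that recovers the inequality combines Bessel's equation with a minimum principle, and it is the main new ingredient.

The remaining sections are arranged as follows.
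Section~\ref{sec:prelim} contains the integral representation and the facts that we need about $g_W$ and about Pick functions.
The induction is carried out in Section~\ref{sec:laguerre}.
In Section~\ref{sec:location} we locate the zeros of $\LL f$, and in Section~\ref{sec:simple} we prove their simplicity.
The results stated above are deduced in Section~\ref{sec:proof}.

%=================================================
\section{Preliminaries}\label{sec:prelim}
%=================================================
This section expresses $\LL f$ through a linear functional and collects the tools used later.
Throughout, $D=d/dx$. For an entire function $W(y)$, define
\begin{equation}\label{eq:E}
E[W]=\frac2\pi\int_{-1}^1W(it)\sqrt{1-t^2}\,dt,
\qquad
g_W(x)=E\bigl[W(y)e^{xy}\bigr].
\end{equation}
Then $E[1]=1$, and $g_W$ is an entire function of exponential type, which is real if $W$ is real.
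For every polynomial $q$ we have $g_{qW}=q(D)g_W$.
Poisson's integral gives $g_1(x)=2J_1(x)/x$, and the zeros of this function are real and simple~\cite[Chapter~XV]{Wat44}.

Formula~\eqref{eq:rep} below is an integral form of Br\"and\'en's identity involving the Catalan numbers~\cite[Section~2]{Bra11}.

\begin{lemma}\label{lem:rep}
Let $f(z)=\prod_j(1+\rho_jz)$ be real and of genus zero, and write $\rho_j=e^{\theta_j}$ with $|\Im\theta_j|<\pi/2$.
\begin{itemize}
\item[\rm(i)] For all $\tau\in\mathbb C$,
\begin{equation}\label{eq:rep}
\LL f(-e^{2\tau})=E[W_\tau],\qquad
W_\tau(y)=\prod_j2e^{\tau+\theta_j}\bigl(y-\sinh(\tau+\theta_j)\bigr).
\end{equation}
\item[\rm(ii)] $\LL f$ is a real entire function of genus zero. If $f_N\to f$ locally uniformly, then $\LL f_N\to\LL f$ locally uniformly.
\item[\rm(iii)] The coefficients $a_n$ of $f$ are positive for $0\le n\le\deg f$, and $\deg\LL f=\deg f$.
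\end{itemize}
\end{lemma}

\begin{proof}
The integral $\frac2\pi\int_0^\pi\cos(l\theta)\sin^2\theta\,d\theta$ equals $1$ for $l=0$, equals $-1/2$ for $l=\pm2$, and vanishes for all other integers $l$. Therefore
\begin{equation}\label{eq:circle}
\LL f(z^2)=\frac2\pi\int_0^\pi f(ze^{i\theta})f(ze^{-i\theta})\sin^2\theta\,d\theta.
\end{equation}
Take $z=ie^\tau$ and $y=i\cos\theta$. Then
\begin{equation}\label{eq:factor}
(1+\rho_jze^{i\theta})(1+\rho_jze^{-i\theta})
=1+2\rho_je^\tau y-\rho_j^2e^{2\tau}
=2e^{\tau+\theta_j}\bigl(y-\sinh(\tau+\theta_j)\bigr),
\end{equation}
which gives (i).
Since $f$ has order at most $1$, formula~\eqref{eq:circle} shows that $\LL f$ has order at most $1/2$, and hence genus zero. It also gives the continuity in (ii).

The function $f$ is a product of linear and quadratic polynomials with positive coefficients, so $a_n>0$ for $0\le n\le\deg f$.
If $\deg f=d<\infty$, then the leading term of $\LL f$ is $a_d^2z^d$.
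If $f$ is transcendental and $\LL f$ were a polynomial, then $a_{n+1}/a_n$ would eventually be a positive constant. This is impossible for an entire function.
\end{proof}

\begin{lemma}\label{lem:bessel}
Let $W$ be a real entire function.
\begin{itemize}
\item[\rm(i)] We have
\begin{equation}\label{eq:ode}
(1+D^2)\bigl(xg_W+g_{W'}\bigr)+g_W'=0.
\end{equation}
\item[\rm(ii)] If $W(i)\ne0$, then there are $C>0$ and real numbers $\varphi_\pm$ such that, for $j=0,1,2$,
\begin{equation}\label{eq:asym}
g_W^{(j)}(x)=C|x|^{-3/2}\left(\cos\left(x+\varphi_\pm+\frac{j\pi}2\right)+o(1)\right)\qquad(x\to\pm\infty).
\end{equation}
In particular, $g_W$ has infinitely many real zeros.
\end{itemize}
\end{lemma}

\begin{proof}
For entire $U$, the derivative of $(1-t^2)^{3/2}U(it)$ has integral zero over $[-1,1]$. This says that $E[(1+y^2)U'+3yU]=0$.
The choice $U=We^{xy}$ gives
\[
(1+D^2)g_{W'}+x(1+D^2)g_W+3g_W'=0,
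\]
which is~\eqref{eq:ode}.

For (ii), write $W=A+By+(1+y^2)U$, where $A,B$ are real, $A+Bi=W(i)$, and $U$ is entire.
Two integrations by parts show that $g_{(1+y^2)U}(x)=O(x^{-2})$ for real $x$.
Moreover, $g_{A+By}=2(AJ_1(x)-BJ_2(x))/x$.
The classical asymptotics of $J_1$ and $J_2$~\cite[Section~7.21]{Wat44} now yield
\[
g_W(x)=\sqrt{8/\pi}\,|x|^{-3/2}\,\Re\bigl(W(i)e^{i(x\mp3\pi/4)}\bigr)+O(x^{-2})\qquad(x\to\pm\infty).
\]
Applying this to $W$, $yW$ and $y^2W$ proves~\eqref{eq:asym}.
\end{proof}

We call a real meromorphic function $M$ on $\mathbb C$ a \emph{Pick function} if $\Im M(z)>0$ whenever $\Im z>0$.
Sums of Pick functions are Pick functions, and $-1/M$ is a Pick function whenever $M$ is.
By Chebotarev's theorem~\cite[Chapter~VII, Section~1]{Lev80}, the Pick functions are exactly the nonconstant meromorphic functions of the form
\begin{equation}\label{eq:pick}
M(z)=c_0+c_1z+\sum_kA_k\left(\frac1{x_k-z}-\frac{x_k}{1+x_k^2}\right).
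\end{equation}
Here $c_0\in\mathbb R$, $c_1\ge0$, the $x_k$ are distinct real numbers, $A_k>0$, and $\sum A_k/(1+x_k^2)<\infty$.
We call $A_k$ the \emph{mass} of $M$ at $x_k$. Note that $c_1=\lim_{T\to\infty}M(iT)/(iT)$.

\begin{lemma}\label{lem:pick}
\leavevmode
\begin{itemize}
\item[\rm(i)] The zeros and poles of a Pick function $M$ are real and simple, and its residues are negative. At every real point other than a pole,
\begin{equation}\label{eq:schwarz}
M'>0,\qquad M'''\ge0,\qquad (M'')^2\le\frac23M'M'''.
\end{equation}
\item[\rm(ii)] Let $g$ be a real entire function of exponential type with infinitely many zeros, all real. Then $-g'/g$ is a Pick function with $c_1=0$, and its masses are the multiplicities of the zeros of $g$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $s_l=\sum_kA_k(x_k-x)^{-l}$. By~\eqref{eq:pick}, we have $M'=c_1+s_2$, $M''=2s_3$ and $M'''=6s_4$.
The Cauchy--Schwarz inequality $s_3^2\le s_2s_4$ gives~\eqref{eq:schwarz}, and the other assertions of (i) follow from~\eqref{eq:pick} and $M'>0$.
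Part (ii) is the logarithmic derivative of the Hadamard factorization of $g$.
\end{proof}

%=================================================
\section{A Laguerre-type inequality for $g_W$}\label{sec:laguerre}
%=================================================
Let
\[
\Omega=\left\{a+ib:\ a,b\in\mathbb R,\ b^2<\frac14+\frac25a^2\right\}.
\]
Let $\cA$ be the set of real entire functions $W\not\equiv0$ of genus zero whose zeros all lie in $\Omega$. A zero at the origin is allowed.
Since $i\notin\Omega$, Lemma~\ref{lem:bessel}(ii) applies to every $W\in\cA$.

The aim of this section is to show that, for $W\in\cA$, the function $g=g_W$ has only real simple zeros and satisfies
\begin{equation}\label{eq:lag}
g'(x)^2-g(x)g''(x)\ge\frac14g(x)^2+\frac25g'(x)^2\qquad(x\in\mathbb R).
\end{equation}
The classical Laguerre inequality has $0$ on the right-hand side.
For $W=1$, inequality~\eqref{eq:lag} reads $J_1J_3\le\frac45J_2^2$, a weak form of an inequality of Sz\'asz~\cite{Sza50}. We shall not use that result.
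With the notation
\[
u=g'/g,\qquad p=-u',
\]
inequality~\eqref{eq:lag} says that $p\ge\frac14+\frac25u^2$ away from the zeros of $g$.

\subsection{Multiplication by one factor}
The first lemma is a variant of the Hermite--Poulain theorem (see~\cite{RS02}) in which the operator may have nonreal zeros.

\begin{lemma}\label{lem:step}
Let $g$ be a real entire function of exponential type with infinitely many zeros, all real, and suppose that~\eqref{eq:lag} holds.
Let $q(y)=y+a$ with $a\in\mathbb R$, or let $q(y)=(y+a)^2+b^2$ with $a\in\mathbb R$ and $0<b^2<\frac14+\frac25a^2$.
Then $q(D)g$ has only real simple zeros, and $q'(D)g/q(D)g$ is a Pick function.
\end{lemma}

\begin{proof}
At a zero of $g$ of multiplicity $\nu$, the lowest-order terms in~\eqref{eq:lag} give $\nu\ge\frac25\nu^2$. Hence $\nu\le2$.

\medskip
\noindent\textbf{\emph{The linear case.}}
Put $h=g'+ag$. By Lemma~\ref{lem:pick}, $-(u+a)$ is a Pick function, and hence so is $g/h=1/(u+a)$.
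A zero of $h$ at which $g\ne0$ is a zero of $u+a$, so it is real and simple.
At a zero of $g$ of multiplicity $\nu$, the function $h$ vanishes to order $\nu-1\le1$.
This settles the case $q=y+a$.

\medskip
\noindent\textbf{\emph{The quadratic case.}}
By Rolle's theorem applied to $e^{ax}g$, the function $h$ has infinitely many zeros $z_k$.
Since $q(D)g=h'+ah+b^2g$, we have
\begin{equation}\label{eq:R}
R:=-\frac{q(D)g}h=-\frac{h'}h-a-b^2\,\frac gh.
\end{equation}
The Pick function $-h'/h$ has mass $1$ at each $z_k$, and its linear coefficient $c_1$ is zero.

The Pick function $g/h$ has mass $1/p(z_k)$ at each $z_k$ with $g(z_k)\ne0$, and it has no other poles.
Its linear coefficient is also zero. Indeed, if $x_j$ runs over the zeros of $g$ with multiplicity, then
\[
T\,|u(iT)+a|\ge T\,|\Im u(iT)|=\sum_j\frac{T^2}{x_j^2+T^2}\longrightarrow\infty\qquad(T\to\infty).
\]

At a point $z_k$ with $g(z_k)\ne0$ we have $u(z_k)=-a$. So~\eqref{eq:lag} gives
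\[
p(z_k)\ge\frac14+\frac25a^2>b^2.
\]
Consequently $R$ has an expansion~\eqref{eq:pick} in which the mass at each $z_k$ is $1$ or $1-b^2/p(z_k)$, and this mass is positive.
Thus $R$ is a Pick function with a pole at every zero of $h$.
The zeros of $q(D)g=-Rh$ are therefore those of $R$, and they are real and simple.
Finally, $q'(D)g/q(D)g=2h/(-Rh)=-2/R$ is a Pick function.
\end{proof}

\subsection{A minimum principle}
The next lemma recovers~\eqref{eq:lag} from the conclusions of Lemma~\ref{lem:step}.

\begin{lemma}\label{lem:min}
Let $W\in\cA$. Suppose that $g=g_W$ has only real simple zeros, and that $M=g_{W'}/g_W$ is either a Pick function or identically zero.
Then $g$ satisfies~\eqref{eq:lag}.
\end{lemma}

\begin{proof}
Since the zeros of $g$ are simple, the function
\[
\kappa(x)=\frac{g'(x)^2-g(x)g''(x)}{\frac14g(x)^2+\frac25g'(x)^2}
\]
is smooth on $\mathbb R$. It equals $5/2$ at the zeros of $g$.
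Elsewhere it equals $p/(\frac14+\frac25u^2)$, which is positive by Lemma~\ref{lem:pick}.
By~\eqref{eq:asym}, we have $\liminf_{|x|\to\infty}\kappa(x)\ge5/2$.

Suppose that~\eqref{eq:lag} fails. Then $\kappa$ attains a minimum $\kappa_0\in(0,1)$ at a point $x_0$ with $g(x_0)\ne0$.
Put $\alpha=\kappa_0/4$ and $\beta=2\kappa_0/5$. Since $\kappa'(x_0)=0$, we have
\begin{equation}\label{eq:crit}
p=\alpha+\beta u^2,\qquad p'=2\beta uu'=-2\beta up\qquad\text{at }x_0.
\end{equation}

\medskip
\noindent\textbf{\emph{An identity at $x_0$.}}
Put $G=x+M$ and $K=1+u^2-p=1+g''/g$.
Equation~\eqref{eq:ode} says that $(Gg)''+Gg+g'=0$. After division by $g$, it becomes
\begin{equation}\label{eq:first}
GK+(2G'+1)u+G''=0
\end{equation}
near $x_0$. Differentiating, we get
\begin{equation}\label{eq:second}
G'K+GK'+2uG''-(2G'+1)p+G'''=0.
\end{equation}
From now on all functions are evaluated at $x_0$, and we write $v=u^2$. By~\eqref{eq:crit},
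\begin{equation}\label{eq:K}
K=1-\alpha+(1-\beta)v\ge\frac3{20}(5+4v),
\qquad
K'=-2(1-\beta)up=-2urK,
\end{equation}
where $r=(1-\beta)p/K$. Hence~\eqref{eq:first} gives
\[
GK'=2ur\bigl((2G'+1)u+G''\bigr).
\]
We insert this into~\eqref{eq:second} and use $G'=1+M'$. The result is
\begin{equation}\label{eq:key}
B_0+B_1M'+2u(1+r)M''+M'''=0,
\end{equation}
where
\begin{align*}
B_0&=K-3p+6rv=1-4\alpha+(1-4\beta+6r)v,\\
B_1&=K-2p+4rv=1-3\alpha+(1-3\beta+4r)v.
\end{align*}

\medskip
\noindent\textbf{\emph{Estimates of $B_0$ and $B_1$.}}
Since $(1-\beta)p=\beta K-(\beta-\alpha)$, we have $r=\beta-\varepsilon$ with $\varepsilon=(\beta-\alpha)/K$.
As $\beta-\alpha=3\kappa_0/20$, the bound in~\eqref{eq:K} gives
\[
0<\varepsilon\le\frac{\kappa_0}{5+4v}\le\frac\beta2,
\qquad\text{so that}\qquad
\frac\beta2\le r\le\beta\le\frac25.
\]
It follows that
\begin{equation}\label{eq:B0}
B_0\ge1-\kappa_0+(1-\beta)v>0.
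\end{equation}
Next, $0<r\le2/5$ implies $\frac23(1+r)^2\le\frac23+\frac85r$. Therefore
\begin{align}
B_1-\frac23(1+r)^2v
&\ge\frac14+\left(\frac13-3\beta+\frac{12}5r\right)v
=\frac14+\left(\frac13-\frac35\beta-\frac{12}5\varepsilon\right)v\nonumber\\
&\ge\frac14+\frac{7v}{75}-\frac{12v}{5(5+4v)}
=\frac{7(4v-5)^2+200}{300(5+4v)}>0.\label{eq:B1}
\end{align}

\medskip
\noindent\textbf{\emph{The contradiction.}}
By~\eqref{eq:schwarz} and~\eqref{eq:B1},
\[
B_1M'+M'''\ge2\sqrt{B_1M'M'''}\ge2|u|(1+r)|M''|,
\]
and this holds trivially if $M\equiv0$.
So the left-hand side of~\eqref{eq:key} is at least $B_0$, which is positive by~\eqref{eq:B0}.
This contradiction proves the lemma.
\end{proof}

The two lemmas now close the induction.

\begin{proposition}\label{prop:bessel}
Let $W\in\cA$. Then
\begin{itemize}
\item[\rm(i)] all zeros of $g_W$ are real and simple;
\item[\rm(ii)] $g_W$ satisfies~\eqref{eq:lag};
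\item[\rm(iii)] if $W=qV$, where $q$ is a nonconstant real polynomial and $V\in\cA$, then $g_{q'V}/g_W$ is a Pick function.
\end{itemize}
\end{proposition}

\begin{proof}
If $q_1,\dots,q_l$ are the monic irreducible factors of $q$ over $\mathbb R$, listed with multiplicity, then $q'V=\sum_jq_j'W/q_j$.
So it is enough to prove (iii) for monic irreducible $q$.
Since the zeros of such a $q$ lie in $\Omega$, it has one of the two forms in Lemma~\ref{lem:step}.

We first treat polynomials $W$, by induction on the degree.
If $W$ is constant, then (i) is the classical property of $J_1$, and (ii) follows from Lemma~\ref{lem:min} with $M\equiv0$.
Let $\deg W\ge1$, and let $W=qV$ with $q$ monic and irreducible.
By the induction hypothesis, Lemma~\ref{lem:step} applies to $g_V$. This gives (i) and (iii) for $W$.
By (iii) with $q=W$, the function $g_{W'}/g_W$ is a Pick function. Now Lemma~\ref{lem:min} gives (ii).

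Every transcendental $V\in\cA$ is a locally uniform limit of polynomials $V_N\in\cA$, and then $g_{V_N}\to g_V$ locally uniformly.
Hence $g_V$ satisfies~\eqref{eq:lag}, and by Hurwitz's theorem it has only real zeros.
This proves (ii) in general.
If $W$ is transcendental and $W=qV$ with $q$ monic and irreducible, then Lemma~\ref{lem:step} applies to $g_V$ and gives (i) and (iii).
\end{proof}

%=================================================
\section{The case of zeros in $S_{\pi/5}$}\label{sec:location}
%=================================================
In this section we locate the zeros of $\LL f$.
By~\eqref{eq:rep}, this requires information on $E[W]$ for certain nonreal $W$.
We obtain it by passing to a polynomial of degree one in each of many variables, as is usual in the theory of stable polynomials~\cite{BB09,Bra11}.
Put $\eta=\sqrt{5/7}$, and for $0<\sigma<1/4$ define
\begin{equation}\label{eq:q}
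q_\sigma(y;w_1,w_2)=y^2-\eta(w_1+w_2)y+w_1w_2+\sigma.
\end{equation}

\begin{lemma}\label{lem:sign}
Let $V\in\cA$. Let $q=y-w$ with $w$ real, or let $q=q_\sigma(y;w_1,w_2)$ with $w_1,w_2$ real.
Then $W=qV$ belongs to $\cA$.
If $E[W]=0$, then $E[yW]\ne0$, and the partial derivative of $E[qV]$ with respect to $w$, or to either of $w_1,w_2$, is nonzero and has the sign of $E[yW]$.
\end{lemma}

\begin{proof}
If $q_\sigma$ has nonreal zeros $a\pm ib$, then $a=\eta(w_1+w_2)/2$ and
\[
b^2=w_1w_2+\sigma-a^2\le\sigma+(\eta^{-2}-1)a^2<\frac14+\frac25a^2.
\]
Hence $W\in\cA$.

Suppose that $g_W(0)=E[W]=0$. By Proposition~\ref{prop:bessel}(i), $E[yW]=g_W'(0)\ne0$.
Let $q'$ denote the derivative of $q$ in $y$.
If $E[q'V]\ne0$, then the Pick function $g_{q'V}/g_W$ has a pole at $0$, and its residue is negative. Thus
\begin{equation}\label{eq:residue}
E[q'V]\ne0\quad\Longrightarrow\quad E[q'V]\,E[yW]<0.
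\end{equation}
Put $v_j=E[y^jV]=g_V^{(j)}(0)$. By Proposition~\ref{prop:bessel}(i), $v_0$ and $v_1$ are not both zero.

If $q=y-w$, then $v_1=wv_0$, so $E[q'V]=v_0\ne0$. The derivative in question is $-v_0$, and~\eqref{eq:residue} gives the assertion.

Let $q=q_\sigma$, and put $Y_j=\eta v_1-w_jv_0$. The two partial derivatives are $-Y_2$ and $-Y_1$.
The equation $E[W]=0$ reads $v_2-\eta(w_1+w_2)v_1+(w_1w_2+\sigma)v_0=0$.
Together with~\eqref{eq:lag} for $g_V$ at $x=0$, it gives
\begin{equation}\label{eq:YY}
Y_1Y_2=\frac57v_1^2-v_0v_2-\sigma v_0^2\ge\frac4{35}v_1^2+\left(\frac14-\sigma\right)v_0^2>0.
\end{equation}
So $Y_1$ and $Y_2$ have a common sign. We claim that this is also the sign of
\[
E[q'V]=2v_1-\eta(w_1+w_2)v_0=\eta(Y_1+Y_2)+\frac47v_1.
\]
If $v_0=0$, this is clear, because $Y_1=Y_2=\eta v_1$. If $v_0\ne0$, then~\eqref{eq:YY} gives
\[
\eta^2(Y_1+Y_2)^2\ge\frac{20}7Y_1Y_2>\frac{16}{49}v_1^2,
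\]
and the claim follows again. An application of~\eqref{eq:residue} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $0<\sigma<1/4$ and $l,n\ge0$. The polynomial
\[
P=E\left[\prod_{j=1}^l(y-w_j)\prod_{k=1}^nq_\sigma(y;w_{k,1},w_{k,2})\right]
\]
does not vanish when all the $N=l+2n$ variables $w_j,w_{k,1},w_{k,2}$ have positive imaginary part.
\end{lemma}

\begin{proof}
The polynomial $P$ is real, and its homogeneous part of highest degree is $(-1)^l$ times the product of the $N$ variables.
For $\mathbf a\in\mathbb R^N$ and $\mathbf b\in(0,\infty)^N$, the polynomial $t\mapsto P(\mathbf a+t\mathbf b)$ therefore has degree exactly $N$.
By Lemma~\ref{lem:sign}, at a real zero of $P$ all $N$ partial derivatives are nonzero and have the same sign.
Hence every real zero of $t\mapsto P(\mathbf a+t\mathbf b)$ is simple.
Simple real zeros stay real under small real perturbations, and nonreal zeros stay nonreal.
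So the number of real zeros is locally constant in $(\mathbf a,\mathbf b)$, and thus constant.

Take $\mathbf b=(1,\dots,1)$ and $\mathbf a=-T(1,2,\dots,N)$. As $T\to\infty$,
\[
T^{-N}P(\mathbf a+Tt\,\mathbf b)\longrightarrow(-1)^l\prod_{j=1}^N(t-j).
\]
The number of real zeros is therefore $N$. In particular, $P(\mathbf a+i\mathbf b)\ne0$ for all $\mathbf a$ and $\mathbf b$ as above.
\end{proof}

A pair of conjugate zeros of $f$ contributes to~\eqref{eq:rep} a quadratic factor, which we now write in the form~\eqref{eq:q}.
Put $c=\cos\vartheta$, $s=\sin\vartheta$, $\mu=c/\eta$ and $\omega=\sinh\tau$. Then
\begin{equation}\label{eq:pair}
\bigl(y-\sinh(\tau+i\vartheta)\bigr)\bigl(y-\sinh(\tau-i\vartheta)\bigr)
=y^2-2c\omega y+\omega^2+s^2=q_\sigma(y;w_1,w_2),
\end{equation}
where $w_1,w_2$ are the roots of
\begin{equation}\label{eq:w}
w^2-2\mu\omega w+\omega^2+s^2-\sigma=0.
\end{equation}

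\begin{lemma}\label{lem:roots}
Let $0\le\vartheta\le\pi/5$ and $0<\sigma<1/4$. If
\begin{equation}\label{eq:strip}
0<\Im\tau\le\frac\pi2\qquad\text{and}\qquad\sin^2(\Im\tau)>s^2-\sigma,
\end{equation}
then both roots of~\eqref{eq:w} have positive imaginary part.
\end{lemma}

\begin{proof}
Condition~\eqref{eq:strip} defines a horizontal strip containing $\tau=i\pi/2$.
At this point $\omega=i$, and the substitution $w=iY$ turns~\eqref{eq:w} into $Y^2-2\mu Y+c^2+\sigma=0$.
Both roots $Y$ have positive real part, so the assertion holds at $\tau=i\pi/2$.
By continuity, it remains to show that~\eqref{eq:w} has no real root for $\tau$ in the strip.

Write $\tau=t+i\phi$. Then $\omega=\sinh t\cos\phi+i\cosh t\sin\phi$ is not real.
If $w$ were a real root, then $\omega$ and $\bar\omega$ would be the two roots of~\eqref{eq:w} regarded as a real quadratic equation in $\omega$.
This gives $\Re\omega=\mu w$ and $|\omega|^2=w^2+s^2-\sigma$. Eliminating $w$, we find
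\begin{equation}\label{eq:noreal}
\bigl(\sin^2\phi-s^2+\sigma\bigr)+\left(1-\frac{\cos^2\phi}{\mu^2}\right)\sinh^2t=0.
\end{equation}
The first term is positive by~\eqref{eq:strip}. Since $c^2\ge\cos^2(\pi/5)=(3+\sqrt5)/8>5/8$, we also have
\[
\cos^2\phi<c^2+\sigma<c^2+\frac14<\frac75c^2=\mu^2.
\]
So the second term of~\eqref{eq:noreal} is nonnegative, a contradiction.
\end{proof}

\begin{proposition}\label{prop:location}
Let $0\le\delta\le\pi/5$, and define $\delta'\in[0,\pi/2)$ by
\begin{equation}\label{eq:delta}
\sin^2\frac{\delta'}2=\max\left\{0,\ \sin^2\delta-\frac14\right\}.
\end{equation}
If $f$ is a real entire function of genus zero with $f(0)>0$ and all zeros in $S_\delta$, then all zeros of $\LL f$ lie in $S_{\delta'}$.
\end{proposition}

\begin{proof}
We may assume that $f(0)=1$, so that $\LL f(0)=1$.
Suppose first that $f$ is a polynomial, and let $z\notin S_{\delta'}\cup\{0\}$.
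After replacing $z$ by $\bar z$ if necessary, we can write $z=-e^{2\tau}$ with $\delta'/2<\Im\tau\le\pi/2$.
By~\eqref{eq:delta}, there is $\sigma\in(0,1/4)$ with $\sin^2(\Im\tau)>\sin^2\delta-\sigma$.

Consider the factors of $W_\tau$ in~\eqref{eq:rep}.
A real $\theta_j$ contributes a nonzero multiple of $y-w$, where $w=\sinh(\tau+\theta_j)$ has positive imaginary part.
The other $\theta_j$ come in pairs $\theta\pm i\vartheta$ with $\theta$ real and $0<\vartheta\le\delta$.
We apply~\eqref{eq:pair} and Lemma~\ref{lem:roots} with $\tau+\theta$ in place of $\tau$.
They show that such a pair contributes a nonzero multiple of $q_\sigma(y;w_1,w_2)$ with $\Im w_1,\Im w_2>0$.
By Lemma~\ref{lem:stable}, $\LL f(z)=E[W_\tau]\ne0$.

A transcendental $f$ is the locally uniform limit of its real partial products.
The assertion for $f$ then follows from Lemma~\ref{lem:rep}(ii) and Hurwitz's theorem.
\end{proof}

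%=================================================
\section{The case of zeros in the interior of $S_{\pi/6}$}\label{sec:simple}
%=================================================
For $\delta\le\pi/6$, Proposition~\ref{prop:location} shows that the zeros of $\LL f$ are negative.
Simplicity does not pass to limits, so we prove it directly for infinite products.

\begin{proposition}\label{prop:simple}
Let $f$ be a real entire function of genus zero with $f(0)>0$, all of whose zeros lie in the interior of $S_{\pi/6}$.
Then every negative zero of $\LL f$ is simple.
\end{proposition}

\begin{proof}
We may assume that $f(0)=1$ and that $f$ is not constant. Let $\tau$ be real.
Grouping conjugate factors in~\eqref{eq:rep}, we write
\[
W_\tau=\prod_kC_k(\tau)\,Q_k(y;\tau),
\]
where each $C_k$ is smooth and positive and each $Q_k$ is monic in $y$.

For a real $\theta_j$, the factor $Q_k$ is $y-w$ with $w=\sinh(\tau+\theta_j)$, and $dw/d\tau>0$.
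For a pair $\theta\pm i\vartheta$ we have $0<\vartheta<\pi/6$, so we can choose $\sigma$, depending on the pair, with $s^2<\sigma<1/4$.
Also $\mu^2=\frac75c^2>1$.
By~\eqref{eq:pair} and~\eqref{eq:w}, $Q_k=q_\sigma(y;w_1,w_2)$ with
\[
w_{1,2}=\mu\omega\pm\sqrt{(\mu^2-1)\omega^2+\sigma-s^2},\qquad\omega=\sinh(\tau+\theta).
\]
These numbers are real, and $dw_{1,2}/d\omega\ge\mu-\sqrt{\mu^2-1}>0$.
In both cases, $Q_k$ is a polynomial as in Lemma~\ref{lem:sign} whose parameters have positive derivatives in $\tau$.

By~\eqref{eq:factor} and $\sum|\rho_j|<\infty$, the product $W_\tau$ has genus zero in $y$.
Hence $W_\tau$ and $V_k=W_\tau/Q_k$ belong to $\cA$.
For the same reason the product converges locally uniformly in $(\tau,y)\in\mathbb C^2$, and it may be differentiated factor by factor.
If $E[W_\tau]=0$, the terms containing $C_k'$ vanish, and we obtain
\[
\frac d{d\tau}E[W_\tau]=\sum_kE\left[\frac{\partial Q_k}{\partial\tau}\,V_k\right].
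\]
By Lemma~\ref{lem:sign} and the chain rule, every term on the right is nonzero and has the sign of $E[yW_\tau]$.
So the sum is nonzero. In view of~\eqref{eq:rep}, the zero $-e^{2\tau}$ of $\LL f$ is simple.
\end{proof}

%=================================================
\section{Proof of the main theorems}\label{sec:proof}
%=================================================
We first assemble Theorem~\ref{thm:sector}, and then apply it to the xi-function.

\begin{proof}[Proof of Theorem~\ref{thm:sector}]
If $\delta\le\pi/6$, then $\delta'=0$ in~\eqref{eq:delta}. So (i) follows from Propositions~\ref{prop:location} and~\ref{prop:simple}.

If $\pi/6\le\delta\le\pi/5$, then~\eqref{eq:delta} is equivalent to $2\cos\delta'=4\cos^2\delta-1$.
Thus $\delta'$ increases with $\delta$.
The number $\varphi=2\cos(\pi/5)=(1+\sqrt5)/2$ satisfies $\varphi^2-1=\varphi$, so $\delta'=\pi/5$ when $\delta=\pi/5$. This proves (ii).

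Let $\delta\le\pi/5$. By (i), (ii), Lemma~\ref{lem:rep} and induction, every $\LL^mf$ is a real entire function of genus zero, positive at the origin, with the same degree as $f$ and with zeros in $S_{\pi/5}$.
Now (iii) follows from Lemma~\ref{lem:rep}(iii).

For sharpness we use the sequences $(1,t,1)$, whose behaviour under $\LL$ is well known~\cite{MS10,UY07}.
With $t=2\cos\delta$, the polynomial $1+tz+z^2$ has its zeros on the boundary of $S_\delta$, and
\[
\LL(1+tz+z^2)=1+(t^2-1)z+z^2.
\]
For $\pi/6<\delta<\pi/2$, the zeros of the image are $-e^{\pm i\delta'}$ with $2\cos\delta'=4\cos^2\delta-1$, and they are not real.
So (i) and (ii) are sharp.
For $\pi/5<\delta<\pi/2$ we have $0<t<\varphi$.
On $[0,\varphi)$ the map $t\mapsto t^2-1$ strictly decreases its argument and has no fixed point.
Hence some iterate of $t$ is negative, and (iii) is sharp.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
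The function $F$ is real and has order $1/2$, so it is transcendental and of genus zero. Also $F(0)=\xi(1/2)>0$.
The zeros $\beta+it$ of $\xi$ lie in $0<\beta<1$ and are symmetric about the line $\beta=1/2$.
By~\cite[Chapter~12]{Dav00}, they satisfy
\[
\sum\frac\beta{\beta^2+t^2}=1+\frac{\gamma}2-\frac12\log(4\pi)=0.023\ldots<\frac1{40},
\]
where $\gamma$ is Euler's constant.
A zero with $\beta\ge1/2$ therefore has $t^2>40\beta-\beta^2>16$. By symmetry, $|t|>4$ for every zero.
The zeros of $F$ are the numbers $x=(\beta-\frac12+it)^2$, and
\begin{equation}\label{eq:angle}
|\arg(-x)|=2\arctan\frac{|\beta-\frac12|}{|t|}<\frac14<\frac\pi6.
\end{equation}

By Theorem~\ref{thm:sector}(i), the zeros of $\LL F$ are negative and simple.
By Lemma~\ref{lem:rep}, $\LL F$ is again transcendental and of genus zero, and it is positive at the origin.
The argument can thus be repeated, and for every $m\ge1$ we obtain
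\[
\LL^mF(x)=\lambda_0^{2^m}\prod_{j=1}^\infty\left(1+\frac x{x_{m,j}}\right),
\qquad0<x_{m,1}<x_{m,2}<\cdots,\qquad\sum_j\frac1{x_{m,j}}<\infty.
\]
Such a product belongs to $\mathcal{LP}$ and has positive coefficients. These form a P\'olya frequency sequence by~\cite{AESW51}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:jensen}]
Let $S=S_{1/4}\cup\{0\}$, a closed convex cone. By~\eqref{eq:angle}, it contains the zeros of $F$.
The Gauss--Lucas theorem, applied to the partial products of $F$, and Hurwitz's theorem show that $S$ contains the zeros of $F^{(k)}$.
This function has order $1/2$ and $F^{(k)}(0)=\gamma_k>0$.
Hence $F^{(k)}(x)=\gamma_k\prod_j(1+\rho_jx)$ with $-\rho_j\in S_{1/4}$.

We next recall the classical argument that the Jensen polynomials inherit this property. We have
\[
x^dJ^{d,k}(1/x)=F^{(k)}(D)\,x^d=\gamma_k\prod_j(1+\rho_jD)\,x^d.
\]
Suppose that a polynomial $P$ of degree $d$ has its zeros in $S$, and let $x\notin S$.
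Choose $\psi$ such that $\Re(e^{i\psi}x)>0\ge\Re(e^{i\psi}z)$ for all $z\in S$.
Then $\Re(e^{-i\psi}P'(x)/P(x))>0$ and $\Re(e^{-i\psi}/\rho_j)\ge0$, so $P(x)+\rho_jP'(x)\ne0$.
By induction and Hurwitz's theorem, the zeros of $x^dJ^{d,k}(1/x)$ lie in $S$.
Since the coefficients of $J^{d,k}$ are positive, its zeros lie in $S_{1/4}$.
Repeated application of Theorem~\ref{thm:sector}(i) to $F^{(k)}$ and to $J^{d,k}$ proves the corollary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:L}]
The function $f$ has order less than $1$, so $f(x)=\pm x^rf_1(x)$, where $f_1$ is real and of genus zero and $f_1(0)>0$.
For $m\ge1$ we have $\LL^mf=x^r\LL^mf_1$.
As in~\eqref{eq:angle}, every zero $x$ of $f_1$ satisfies $|\arg(-x)|\le2\arctan\frac14<\frac12<\frac\pi6$.
The assertion follows from parts (i) and (iii) of Theorem~\ref{thm:sector}.
\end{proof}

%=================================================
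\section*{Declaration of AI usage}
%=================================================
This manuscript was written by an AI system. The proofs of Theorems~\ref{thm:main} and~\ref{thm:sector} use no machine computation.

\begin{thebibliography}{99}

\bibitem{AESW51} M. Aissen, A. Edrei, I. J. Schoenberg, A. Whitney, On the generating functions of totally positive sequences, Proc. Natl. Acad. Sci. USA 37 (1951) 303--307.

\bibitem{BB09} J. Borcea, P. Br\"and\'en, The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability, Invent. Math. 177 (2009) 541--569.

\bibitem{BM04} G. Boros, V. H. Moll, Irresistible Integrals, Cambridge University Press, 2004.

\bibitem{Bra11} P. Br\"and\'en, Iterated sequences and the geometry of zeros, J. Reine Angew. Math. 658 (2011) 115--131; arXiv:0909.1927.

\bibitem{CYZ18} H. Z. Q. Chen, A. L. B. Yang, P. B. Zhang, The real-rootedness of generalized Narayana polynomials related to the Boros--Moll polynomials, Rocky Mountain J. Math. 48 (2018) 107--119.

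\bibitem{CNV86} G. Csordas, T. S. Norfolk, R. S. Varga, The Riemann hypothesis and the Tur\'an inequalities, Trans. Amer. Math. Soc. 296 (1986) 521--541.

\bibitem{Dav00} H. Davenport, Multiplicative Number Theory, third ed., Springer, 2000.

\bibitem{DL11} D. K. Dimitrov, F. R. Lucas, Higher order Tur\'an inequalities for the Riemann $\xi$-function, Proc. Amer. Math. Soc. 139 (2011) 1013--1022.

\bibitem{GORZ19} M. Griffin, K. Ono, L. Rolen, D. Zagier, Jensen polynomials for the Riemann zeta function and other sequences, Proc. Natl. Acad. Sci. USA 116 (2019) 11103--11110.

\bibitem{Hol26} J. Holland, A new hyperbolicity wedge and a joint semicircle limit for Jensen polynomials of Riemann's $\xi$-function, arXiv:2608.08682.

\bibitem{Lev80} B. Ya. Levin, Distribution of Zeros of Entire Functions, revised ed., American Mathematical Society, 1980.

\bibitem{LM26} Y. Liu, J. Mao, Infinite log-concavity of the Taylor coefficients of the Riemann xi-function, arXiv:2610.04972.

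\bibitem{MS10} P. R. W. McNamara, B. E. Sagan, Infinite log-concavity: developments and conjectures, Adv. in Appl. Math. 44 (2010) 1--15.

\bibitem{Mic26} W. Micha{\l}owski, An explicit uniform cubic wedge for consecutive Toeplitz minors of the Riemann xi coefficients, arXiv:2607.16795.

\bibitem{Pla16} D. J. Platt, Numerical computations concerning the GRH, Math. Comp. 85 (2016) 3009--3027.

\bibitem{RS02} Q. I. Rahman, G. Schmeisser, Analytic Theory of Polynomials, Oxford University Press, 2002.

\bibitem{Sza50} O. Sz\'asz, Inequalities concerning ultraspherical polynomials and Bessel functions, Proc. Amer. Math. Soc. 1 (1950) 256--267.

\bibitem{UY07} D. Uminsky, K. Yeats, Unbounded regions of infinitely logconcave sequences, Electron. J. Combin. 14 (2007) R72.

\bibitem{Wat44} G. N. Watson, A Treatise on the Theory of Bessel Functions, second ed., Cambridge University Press, 1944.

\bibitem{XZZ26} M. H. Y. Xie, C. X. T. Zhang, P. B. Zhang, A unified approach to infinite log-concavity of combinatorial sequences, arXiv:2610.12237.

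\bibitem{XZ26} M. H. Y. Xie, P. B. Zhang, Infinite log-concavity of the Boros--Moll sequences, arXiv:2609.20653.

\bibitem{Zhu23} Zhu, Math. Z. (2023), as cited in~\cite{LM26}.

\end{thebibliography}
\end{document}
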